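\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ham}[1]{\mathcal X_{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1} (#2).\ }

\begin{document}

\title[Generating hyperbolic singularities in any dimension]{Generating hyperbolic singularities in integrable systems of any dimension}
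\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integrable system on a symplectic $2n$-manifold and let $N$ be a compact union of components of its non-degenerate focus-focus locus. If a class $w(N)\in H^1(N;\Z/2)$ vanishes, we modify $F$ in an arbitrarily small neighborhood of $N$ so that each focus-focus block along $N$ becomes a flap, with elliptic, hyperbolic and parabolic singularities, and all other blocks are kept. The locus $N$ may cross itself and may meet non-degenerate singularities of every type. The condition $w(N)=0$ is necessary for modifications which respect the local circle action and the values of $F$ on $N$. It always holds for $n=2$, where we recover a theorem of Dullin and Pelayo without its global hypotheses and with a complete description of the new singular set. We also show that a local construction of this kind cannot avoid degenerate singularities.
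\end{abstract}

\maketitle

\section{Introduction}

We study the following problem about finite dimensional integrable Hamiltonian systems.

\begin{question}\label{q}
Let $F$ be an integrable system on a symplectic manifold of dimension $2n$. Which focus-focus singularities of $F$ can be exchanged for hyperbolic ones by altering $F$ only close to them? Which other singularities must the exchange produce?
\end{question}

For $n=2$ focus-focus points are isolated, and an answer was given by Dullin and Pelayo \cite{DP}. They consider systems $(J,H)$ with $J$ proper and with finitely many focus-focus points, each alone in its fiber, and drive some of these points through a Hamiltonian Hopf bifurcation \cite{vdM}. Each chosen critical value opens into a triangle with two elliptic sides and one hyperbolic side, now called a \emph{flap}. Hohloch and Palmer \cite{HP} enlarged these flaps and used them to extend every effective Hamiltonian circle action on a compact $4$-manifold to an integrable system whose degenerate points are parabolic. Flaps are studied further in \cite{GH,LP,EHS}. All these constructions are four-dimensional. Higher dimensional systems with focus-focus or hyperbolic blocks are treated in \cite{Wa,RWZ,ST}, but we know of no counterpart of the theorem of \cite{DP} for them.

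For $n>2$ the problem is no longer local. The focus-focus locus is an immersed submanifold of codimension four. It runs through singularities of other types, it may cross itself, and the linearizing charts along it do not match. Moreover, the stable and unstable planes of a focus-focus block may be exchanged along a loop in a component $N$ of the locus. This defines a class $w(N)\in H^1(N;\Z/2)$, which turns out to be the only obstruction.

Let $(M,\Omega)$ be a symplectic $2n$-manifold, $n\ge2$. Our conventions are $\Omega(\ham f,\cdot)=-\dd f$ and $\{f,g\}=\Omega(\ham f,\ham g)=\ham f\,g$. An \emph{integrable system} is a smooth map $F=(f_1,\dots,f_n)\colon M\to\R^n$ whose components commute and have independent differentials almost everywhere. A \emph{first integral} is a function, possibly defined only locally, that commutes with all the $f_i$. Any two first integrals commute, because at regular points their differentials lie in the span of the $\dd f_i$.

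\begin{theorem}\label{thm:intro}
Let $F$ be an integrable system with only non-degenerate singularities on a compact symplectic manifold of any dimension. Let $N$ be a union of components of its focus-focus locus.

If $w(N)=0$, then for each neighborhood $U$ of $N$ there is an integrable system $\widetilde F$, equal to $F$ outside $U$, whose local models are those of $F$ with every focus-focus block belonging to $N$ replaced by a flap block. If some components of $F$ generate a torus action, they can be left unchanged.

If $w(N)\ne0$, there is a loop in $N$ near which no integrable system commutes with the local circle action, agrees with $F$ on $N$, and is transversally elliptic-elliptic along $N$.
\end{theorem}

In particular, when $w$ vanishes on the whole locus, all focus-focus blocks can be removed at once. The class vanishes if $n=2$, and also if $n-1$ components of $F$ generate a torus action. It can be non-zero for $n=3$.

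Dullin and Pelayo also asked whether hyperbolic singularities force degenerate ones, and Hohloch and Palmer \cite{HP} proved results of this kind for global circle actions in dimension four. Theorem~\ref{thm:deg} gives an affirmative answer for modifications supported near $N$, in any dimension and with no symmetry assumption.

\medskip
\emph{Structure of the paper}. Section~\ref{sec:el} recalls Eliasson's theorem, and Section~\ref{sec:local} contains three local lemmas and the definition of $w(N)$. Section~\ref{sec:main} states the main result, Theorem~\ref{thm:main}. The flap block is analyzed in Section~\ref{sec:hopf}, and the main result is proved in Section~\ref{sec:proof}. Section~\ref{sec:sharp} shows that it is sharp, and completes the proof of Theorem~\ref{thm:intro}. The last two sections treat non-compact loci and give examples.

\section{Eliasson charts and the focus-focus locus}\label{sec:el}

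\subsection{Blocks}
The \emph{regular}, \emph{elliptic} and \emph{hyperbolic blocks} are the functions $\xi$, $(x^2+\xi^2)/2$ and $x\xi$ on $(\R^2,\dd\xi\wedge\dd x)$. The \emph{focus-focus block} is the map
\[
Q(z)=\bar uv=s+\ii\mu,\qquad z=(u,v)\in\bigl(\C^2,\ \Re(\dd\bar v\wedge\dd u)\bigr).
\]
The flow of $s$ is $(e^tu,e^{-t}v)$, and the flow of $\mu$ is the circle action $(e^{\ii t}u,e^{\ii t}v)$. We also use
\[
R=\tfrac12(|u|^2+|v|^2),\qquad Y=\tfrac12(|u|^2-|v|^2),\qquad T=\tfrac12\log\frac{|u|}{|v|}.
\]
The \emph{time function} $T$ is defined where $Q\neq0$. One has
\begin{equation}\label{eq:RT}
\{s,T\}=1,\quad \{\mu,T\}=0,\quad R=|Q|\cosh 2T,\quad R^2=\mu^2+s^2+Y^2 .
\end{equation}
The symplectic maps $(u,v)\mapsto(\bar u,\bar v)$ and $(u,v)\mapsto(v,-u)$ change the sign of $\mu$ and of $s$, respectively. The first one preserves $T$.

\subsection{Linearization}
A singular point $p$ of $F$ is \emph{non-degenerate} if the Hessians of those linear combinations of the $f_i$ which are critical at $p$ induce a Cartan subalgebra of the quadratic forms on $\ker\dd_pF/(\ker\dd_pF)^\Omega$. Such a subalgebra is spanned by elliptic, hyperbolic and focus-focus blocks, whose numbers give the \emph{type} of $p$.

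\begin{theorem}[Eliasson \cite{El84,El90}; see also \cite{Vey,MZ,VW}]\label{thm:el}
Let $p$ be non-degenerate, and let $q\colon\R^{2n}\to\R^n$ be the product of blocks with the same rank and type. There is a symplectic chart centered at $p$ in which every component of $q$ is a first integral of $F$.
\end{theorem}

We call this an \emph{Eliasson chart}. The literature on the general smooth case is discussed in \cite[Remark 4.16]{SV}. Our non-degeneracy hypotheses on $F$ are used only through the existence of these charts.

An \emph{orthant} of the chart is a closed set $O$ given by one inequality $\pm x\ge0$ for each hyperbolic block. If there is no such block, it is the whole chart. After shrinking the chart,
\begin{equation}\label{eq:orth}
F=g_O\circ q\quad\text{on each orthant }O,
\end{equation}
where $g_O$ is a diffeomorphism between open subsets of $\R^n$. This is checked block by block. For elliptic blocks one uses Whitney's theorem on even functions. For hyperbolic blocks one uses $f(x,\xi)=f(\pm\delta,\pm x\xi/\delta)$ on $\pm x\ge0$, and for focus-focus blocks Lemma~\ref{lem:inv}. Non-degeneracy makes $\dd g_O$ invertible. The identity \eqref{eq:orth} holds to infinite order at every point of $O$, so $F$ and $q$ have the same singular points, of the same types.

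In particular, the points of the chart that have a focus-focus block form the union of the \emph{sheets} $\{z_k=0\}$, one for each focus-focus block of $q$.

\begin{definition}
A \emph{focus-focus manifold} of $F$ is a proper immersion $\iota\colon N\to M$ with the following property. Each $p\in\iota(N)$ is non-degenerate, and the germs of $\iota$ at the points of $\iota^{-1}(p)$ parametrize distinct sheets of an Eliasson chart at $p$. These germs are the \emph{branches} through $p$.
\end{definition}

If all singularities of $F$ are non-degenerate, the pairs consisting of a point and the germ of a sheet through it form a focus-focus manifold. This is the \emph{focus-focus locus} of Theorem~\ref{thm:intro}, and any union of its components is again a focus-focus manifold.

\section{Local structure along a focus-focus sheet}\label{sec:local}

In this section $(z_1,\dots,z_r,y)\in(\C^2)^r\times\R^{2n-4r}$ is a symplectic chart, and all functions are germs at its origin. We write $Q_k=Q(z_k)$, define $s_k,\mu_k,R_k,T_k$ in the same way, and abbreviate $(Q_1,\dots,Q_r)$ to $Q$. A function is \emph{invariant} if it commutes with all the $s_k$ and $\mu_k$. The bracket in the variables $y$ is written $\{\,,\}_y$.

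\begin{lemma}\label{lem:inv}
Each invariant function equals $G(Q,y)$ for a unique smooth germ $G$, and
\begin{equation}\label{eq:br}
\{G(Q,y),G'(Q,y)\}=\{G,G'\}_y(Q,y),\qquad \{G(Q,y),T_k\}=\frac{\partial G}{\partial s_k}(Q,y).
\end{equation}
If $(z',y')$ is a second chart with the same origin and with $Q'=Q$, then each $T_k'-T_k$ extends to a smooth invariant function.
\end{lemma}

\begin{proof}
Work in a polydisc $|u_k|,|v_k|<2\delta$. A fiber of $(Q,y)$ on which no $Q_k$ vanishes is a product of annuli, and its tangent spaces are spanned by the $\ham{s_k},\ham{\mu_k}$. An invariant $f$ is constant on it. Hence $f=G(Q,y)$ with
\[
G(c,y)=f\bigl((\delta,c_1/\delta),\dots,(\delta,c_r/\delta),y\bigr)
\]
on a dense set, and so everywhere near the origin. The germ $G$ is unique because $Q$ is an open map. The chain rule gives \eqref{eq:br}.

The functions $u_k'$ and $u_k$ satisfy the same linear equations along the flows of $Q$, so $u'_k/u_k$ is constant on the same fibers. As before, $u_k'=b_k(Q,y)u_k$ with $b_k$ smooth, and $b_k\ne0$ since $\dd u_k'\neq0$. Then $v_k'=v_k/\bar b_k$, and $T_k'-T_k=\log|b_k|$.
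\end{proof}

The next lemma is a version with parameters of a lemma of V\~u Ng\d{o}c \cite{VN}.

\begin{lemma}\label{lem:flat}
Let $r=1$. Let $(z',y')$ be a second chart such that $\{z'=0\}=\{z=0\}$ and $Q'$ commutes with $Q$. Then $\mu'=\pm\mu$ and $s'=\pm s+\kappa(Q,y)$, where $\kappa$ is flat along $Q=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}, $Q'$ is a function of $(Q,y)$, and it vanishes for $Q=0$. The normal eigenvalues of $\ham{a\mu+bs}$ are $\pm b\pm\ii a$. Comparing eigenvalues gives $\mu'=\pm\mu+O(|Q|^2)$ and $s'=\pm s+O(|Q|^2)$, and we may assume that both signs are $+$. Then $\mu'-\mu$ generates a circle action whose linearization at the origin is trivial. The action is therefore trivial, and $\mu'=\mu$.

The part of $u'$ linear in $z$ is $a(y)u$ with $a\neq0$, since it has the same weights as $u$. The equation $\ham{s'}u'=u'$ reads
\[
\ham su'-u'=-(\partial_s\kappa)\,\ham su'-(\partial_\mu\kappa)\,\ham\mu u'-\{\kappa,u'\}_y .
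\]
Suppose that $\kappa$ is not flat. Let $P$, of degree $m\geq2$ in $(s,\mu)$, be its first non-zero homogeneous Taylor term. The part of degree $2m-1$ in $z$ of the right side is $-(\partial_sP+\ii\partial_\mu P)\,au$. This lies in the kernel of the semisimple operator $\ham s-1$, and by the equation it also lies in its image. So it vanishes. As $P$ is real, $P=0$, a contradiction.
\end{proof}

Lemma~\ref{lem:flat} applies to any two Eliasson charts along a branch of a focus-focus manifold $N$, with the other blocks counted among the variables $y$. Thus each branch carries a \emph{local circle action} with Hamiltonian $\pm\mu$, and its function $s$ is determined up to sign and flat terms.

\begin{definition}
The two signs of $s$ form a double cover of $N$, whose class we denote by $w(N)\in H^1(N;\Z/2)$. We call $N$ \emph{two-sided} if $w(N)=0$.
\end{definition}

The last lemma will allow us to patch time functions. It is a form of the radial gauge for connections, proved by Moser's path method.

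\begin{lemma}\label{lem:gauge}
Let $S_1,\dots,S_r$ be invariant functions. There is a chart with the same origin and the same $Q$ whose time functions satisfy
\begin{equation}\label{eq:gauge}
\sum_k s_kT_k'=\sum_k s_k(T_k+S_k),
\end{equation}
and this condition determines the $T_k'$. The chart can be obtained by composing the given one with $\psi_1^{-1}$, where $\psi_t$ is the flow of an invariant Hamiltonian $K_t(Q,y)$ that vanishes for $s=0$.
\end{lemma}

\begin{proof}
Put $E=\sum s_kT_k$, $\sigma=\sum s_kS_k$ and $D=\sum s_k\partial/\partial s_k$. By \eqref{eq:br}, $\{K,E\}=DK$ for invariant $K$. We shall have $(E+t\sigma)\circ\psi_t=E$, and hence \eqref{eq:gauge}, provided that
\[
DK_t+t\{K_t,\sigma\}_y=-\sigma .
\]
We solve this along characteristics. Given $(\mu,s,y)$, let $y(\lambda)$, $0\le\lambda\le1$, solve
\[
\frac{\dd y}{\dd\lambda}=-t\sum_k s_k\,\ham{S_k(\mu,\lambda s,\cdot)}(y),\qquad y(1)=y.
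\]
The solution exists for small $s$, and
\[
K_t(\mu,s,y)=-\int_0^1\sum_k s_kS_k(\mu,\lambda s,y(\lambda))\,\dd\lambda
\]
is a smooth solution of the equation. Since $\dd K_t=0$ at the origin, $\psi_t$ is defined near the origin for $0\le t\le1$ and fixes it. It preserves $Q$ because $K_t$ is invariant.

For uniqueness, let $T'_k$ and $T''_k$ be the time functions of two such charts, and let $E'$ be the common value of \eqref{eq:gauge}. Computing in each chart gives $\{E',T_k'\}=T_k'$ and $\{E',T_k''\}=T_k''$. The difference $\Delta=T_k''-T_k'$ is invariant by Lemma~\ref{lem:inv}, so in the first chart $\Delta=\{E',\Delta\}=-D\Delta$. Thus $\lambda\Delta(\mu,\lambda s,y')$ does not depend on $\lambda$, and $\Delta=0$.
\end{proof}

\section{Main theorem}\label{sec:main}

Fix a smooth function $\varphi\colon[0,\infty)\to\R$ such that
\[
\varphi(R)=2\sqrt2\,\bigl(\sqrt{1+R}-1\bigr)\ \text{ on }[0,1],\quad |\varphi'|<1\ \text{ on }(1,\infty),\quad \varphi=0\ \text{ on }[3,\infty).
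\]
One exists because $\varphi'(1)=1$, $\varphi''(1)<0$ and $\varphi(1)<2$. The \emph{flap block} of size $\eps>0$ is
\[
\Phi_\eps=Q+\eps\,\varphi(R/\eps)\colon\C^2\to\C=\R^2 .
\]
Its imaginary part is $\mu$, and its real part commutes with $\mu$. It equals $Q$ for $R\geq3\eps$. We show in Section~\ref{sec:hopf} that its singularities are one elliptic-elliptic point, two families of elliptic orbits, one family of hyperbolic orbits, and two parabolic orbits.

\begin{theorem}\label{thm:main}
Let $F$ be an integrable system on a symplectic $2n$-manifold, and let $\iota\colon N\to M$ be a compact two-sided focus-focus manifold of $F$. There is a family of integrable systems $F_\eps$ on $(M,\Omega)$, defined for small $\eps>0$, with the following properties.
\begin{enumerate}
\item Outside any given neighborhood of $\iota(N)$ one has $F_\eps=F$ for small $\eps$. As $\eps\to0$, $F_\eps\to F$ in $C^{1,\alpha}$ for every $\alpha<1$.
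\item Each $p\in\iota(N)$ has a neighborhood $V_p$ and an Eliasson chart $(z_1,\dots,z_r,y)$, where the $\{z_k=0\}$ are the branches through $p$, such that the following holds. Write
\[
F=G\bigl(Q(z_1),\dots,Q(z_r),y\bigr).
\]
For small $\eps$ there are symplectic coordinates on $V_p$, centered at $p$, in which
\[
F_\eps=G\bigl(\Phi_\eps(z_1),\dots,\Phi_\eps(z_r),y\bigr).
\]
\item $F_\eps$ commutes with the local circle actions of the branches. On any compact set of points that lie on exactly one branch, $F_\eps=F$ for small $\eps$.
\item If $f_1,\dots,f_m$ generate a torus action on $M$, the family can be chosen so that they are also the first $m$ components of $F_\eps$.
\end{enumerate}
\end{theorem}

No assumption is made on $M$, on the fibers of $F$, or on the singularities away from $\iota(N)$. Items (1) and (2) determine all the new singularities. Indeed, finitely many $V_p$ contain the support of $F_\eps-F$. If $h$ denotes the product of the remaining blocks at $p$, then by \eqref{eq:orth} we have on each orthant
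\[
F=g_O\circ(Q,\dots,Q,h),\qquad F_\eps=g_O\circ(\Phi_\eps,\dots,\Phi_\eps,h).
\]

\begin{corollary}\label{cor:4}
Let $F=(J,H)$ be any integrable system on a symplectic $4$-manifold, and let $S$ be a closed set of non-degenerate focus-focus points. There is an integrable system $\widetilde F$, equal to $F$ outside arbitrarily small disjoint balls about the points of $S$, whose singular set in each ball is exactly that of a flap block. If $J$ generates a circle action, then $\widetilde F=(J,\widetilde H)$.
\end{corollary}

\begin{proof}
The set $S$ is closed and discrete. Apply Theorem~\ref{thm:main} to each of its points, in a locally finite family of disjoint balls.
\end{proof}

\begin{remark}
The corollary allows multiply pinched and non-compact fibers. It also controls the region where the Hopf normal form is joined to the given system, which is not examined in \cite{DP}. Some hypothesis on $J$ is needed in order to keep it. If $\ham J$ has an eigenvalue off the imaginary axis at $p$, then $p$ is not elliptic-elliptic for any system that has $J$ as a component.
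\end{remark}

\section{The flap block and the Hopf bifurcation}\label{sec:hopf}

Let $(\mu,H)$ be an integrable system in dimension four. Consider a point where $\dd\mu\ne0$ and $\dd H=k\,\dd\mu$. Following \cite{BGK}, it is \emph{parabolic} if three conditions hold there. The Hessian of $H$ on the level set of $\mu$ has rank one; the third derivative of this restriction does not vanish on the kernel of that Hessian; and the Hessian of $H-k\mu$ has rank three.

\begin{proposition}\label{prop:flap}
The singular set of $\Phi_\eps$ consists of the origin, which is non-degenerate and elliptic-elliptic, and of the circle orbits
\[
Y=0,\quad R=\eps(1-2t^2),\quad \mu=tR,\quad s=-R\sqrt{1-t^2},\qquad |t|<1/\sqrt2 .
\]
These are non-degenerate and hyperbolic for $|t|<1/\sqrt6$, parabolic for $|t|=1/\sqrt6$, and non-degenerate and elliptic otherwise. The critical values form a simple closed curve with one corner and two cusps.
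\end{proposition}

\begin{proof}
Since $\Phi_\eps(\sqrt\eps z)=\eps\Phi_1(z)$, we may take $\eps=1$. Put $H=s+\varphi(R)$. Its quadratic part at the origin is $s+\sqrt2R$. This form is positive definite, commutes with $\mu$, and is independent of $\mu$. The two forms therefore span a two-dimensional abelian subalgebra of a copy of $\mathfrak u(2)$, which is an elliptic-elliptic Cartan subalgebra.

The Hopf map $(\mu,s,Y)$ identifies $(\C^2\setminus0)/S^1$ with $\R^3\setminus0$, and $R$ becomes the Euclidean norm. The other singular points are thus given by
\[
H_s=1+\varphi'(R)\,s/R=0,\qquad H_Y=\varphi'(R)\,Y/R=0 .
\]
These equations force $Y=0$ and $|\varphi'|\ge1$. So $R\le1$, $\varphi'=\sqrt{2/(1+R)}$, and $\mu^2=R^2(1-R)/2$. Setting $t=\mu/R$ gives the stated parametrization. Along it $H_{sY}=H_{\mu Y}=0$, and
\[
H_{YY}=\frac{\varphi'}R>0,\qquad H_{ss}=\frac{\varphi'}{4R}\,(6t^2-1),\qquad H_{s\mu}=\Bigl(\frac{\varphi'}{R}\Bigr)'\,\frac{s\mu}{R}.
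\]
This gives the elliptic and hyperbolic ranges. At $t=\pm1/\sqrt6$ we have $H_{s\mu}\neq0$, so the full Hessian has rank three. There $\dd\mu/\dd t=1-6t^2$ vanishes, and hence
\[
0\ne\frac{\dd}{\dd t}H_{ss}=H_{sss}\,\frac{\dd s}{\dd t}.
\]
So $H_{sss}\neq0$, and these two orbits are parabolic.

The curve of critical values is
\[
(\mu,H)=\bigl(t-2t^3,\ (3+2t^2)\sqrt{1-t^2}-2\sqrt2\bigr),
\]
with velocity $(1-6t^2)\bigl(1,\,t/\sqrt{1-t^2}\bigr)$. It starts and ends at the origin, with slopes $-1$ and $1$, and $\mu$ has the sign of $t$. For $t>0$ it consists of two graphs over the same $\mu$-interval, which share a cusp. The slope increases strictly with $t$, so these graphs do not meet again. The case $t<0$ is symmetric.
\end{proof}

\begin{remark}
Replacing $\varphi$ by $\tau\varphi$, $0\le\tau\le1$, in the next section gives a smooth path of integrable systems from $F$ to $F_\eps$. The quadratic part of the block is then $s+\sqrt2\,\tau R$. As in \cite{DP}, the flap is born in a Hamiltonian Hopf bifurcation, which here takes place at $\tau=1/\sqrt2$ along all of $N$.
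\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We want to substitute $\Phi_\eps$ for $Q$ in local expressions for $F$. The result depends on the chart. We first make $s$ global (Steps 1 and 2) and then make $T$ global (Step 3). After that the substitution is well defined (Step 4) and has the stated local form (Step 5).

Fix a sign of $s$ along $N$, and use only Eliasson charts that have this sign on every branch. For use in Section~\ref{sec:ext}, we assume at first only that $F\circ\iota$ is proper.

\step1{A global first integral}
We construct a germ $\hat s$ of a first integral along $N$ such that $\hat s-s$ is flat along $N$ in every Eliasson chart. In this step we pull everything back to a tubular neighborhood of $N$, so that $N$ is embedded. It is enough to work near a compact set $N_0\subset N$. Indeed, since $F\circ\iota$ is proper, such solutions can be combined by a partition of unity on $\R^n$ composed with $F$.

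Below, $O(\rho^\infty)$ means bounded by $C_m\rho^m$ for every $m$, uniformly in the points considered. Choose finitely many Eliasson charts, with functions $Q^a=s^a+\ii\mu^a$, and compact subsets $D_a$ of them whose interiors cover $N_0$. By Lemma~\ref{lem:flat}, $N_0$ has a compact neighborhood $W\subset\bigcup D_a$ such that on each $W\cap D_a\cap D_b$
\[
\mu^a=\pm\mu^b,\qquad |Q^b|\le2|Q^a|,\qquad\text{each derivative of $s^a-s^b$ is }O(|Q^a|^\infty).
\]
A \emph{piece} is the intersection $P$ of $W\cap D_a$ with an orthant $O$ of the chart $a$. By \eqref{eq:orth} there is a compactly supported smooth map $Q_P\colon\R^n\to\C$ such that $Q_P\circ F=Q^a$ to infinite order at all points of $P$. Put $k_P=\Re Q_P$.

\smallskip
\noindent\emph{Claim. If $x\in P\cap P'$ and $|Q_P(F(x))|\le\rho$, then each derivative of $k_P-k_{P'}$ is $O(\rho^\infty)$ within distance $O(\rho)$ of $F(x)$.}
\smallskip

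We may assume that $\rho$ is small. Let $f=(k_P-k_{P'})\circ g_O$, and let $P'$ come from the chart $b$. The function $f\circ q$ has the same infinite jet at $x$ as $s^a-s^b$. By Taylor's formula it is $O(\rho^\infty)$ on the ball of radius $\rho$ about $x$. The image of this ball under $q$ lies within $O(\rho)$ of $q(x)$. It contains a ball of radius $c\rho^2$, with $c>0$ fixed, as one sees for each block separately. On this smaller ball $f=O(\rho^\infty)$. All derivatives of $f$ are bounded, so by the interpolation inequalities they too are $O(\rho^\infty)$ there. Taylor's formula extends these bounds to distance $O(\rho)$, which proves the claim.

For $0<\delta<1$ take a partition of unity $(\chi_B)$ on $\R^n$ supported in closed balls $B$ of radius $\delta$, with bounded overlap and with derivatives of order $l$ of size $O(\delta^{-l})$. Given $B$, call two pieces $P,P'$ adjacent if $F(P\cap P')$ meets $B$. Choose one piece in each class of the equivalence relation generated by adjacency, and let $P_B$ be the one chosen in the class of $P$. Define
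\[
s_\delta=\sum_B(\chi_B\,k_{P_B})\circ F\quad\text{on }P .
\]
If $x\in P\cap P'$, then $P_B=P'_B$ whenever $F(x)\in B$, so the two formulas agree near $x$. Thus $s_\delta$ is smooth in the interior of $W$. It is locally a function of $F$, hence a first integral.

Let $x\in P$ and $F(x)\in B$, and put $\rho=|Q^a(x)|+\delta$. Join $P$ to $P_B$ by a chain of adjacent pieces; its length is at most the number of pieces. The maps $Q_P$ are Lipschitz and $|Q^b|\le2|Q^a|$ on overlaps. By induction along the chain, $Q_{P'}=O(\rho)$ on $B$ for each of its members $P'$. The claim then shows that each derivative of $k_{P_B}-k_P$ is $O(\rho^\infty)$ at $F(x)$. Therefore, for all $l$ and $m$,
\begin{equation}\label{eq:est}
|\nabla^l(s_\delta-s^a)|\le C_{l,m}\,\delta^{-l}\,(|Q^a|+\delta)^m\quad\text{on }D_a\cap\operatorname{int}W .
\end{equation}

We now sum over scales, as in Borel's lemma. Let $\beta$ be a smooth function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $\delta_j=2^{-j}\delta_0$ and
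\[
\beta_j=\beta\Bigl(\frac{\mu^2+s_{\delta_j}^2}{\delta_j^2}\Bigr),\qquad
\hat s=s_{\delta_0}+\sum_{j\ge0}\beta_j\,(s_{\delta_{j+1}}-s_{\delta_j}).
\]
Take $\delta_0$ small and restrict to a smaller neighborhood of $N_0$. Then \eqref{eq:est}, with $l=0$ and $m=2$, shows that $\beta_j=1$ near $N$, and that $|Q^a|\le2\delta_j$ on the support of $\beta_j$. On this support each derivative of $s_{\delta_{j+1}}-s_{\delta_j}$ is $O(\delta_j^\infty)$, while each derivative of $\beta_j$ is bounded by a power of $1/\delta_j$. So the series converges in $C^\infty$, and its sum is a first integral. Near $N$ its partial sums are the $s_{\delta_j}$. By \eqref{eq:est}, $\hat s-s^a$ is flat along $N$.

\step2{Normal charts}
A \emph{normal chart} at $p\in\iota(N)$ is a symplectic chart $(z_1,\dots,z_r,y)$ centered at $p$ such that:
\begin{itemize}
\item the branches through $p$ are the $\{z_k=0\}$;
\item $s_k$ is the function $\hat s$ of the $k$-th branch;
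\item $\pm\mu_k$ generates the local circle action of that branch.
\end{itemize}
It gives normal charts at nearby points of $\iota(N)$ as well, if we count the $z_k$ which are non-zero there among the variables $y$.

We show that there is an Eliasson chart at $p$ which is normal. Start from any Eliasson chart and fix one branch, with coordinates $(u,v)$. The function $\kappa=\hat s-s$ is a first integral. By Lemma~\ref{lem:inv} it is a smooth function of $Q$ and the remaining variables, flat along $Q=0$. The function $\partial_s\kappa=\{\kappa,\log|u|\}$ is also a first integral. This follows from the Jacobi identity, since $\log|u|$ has constant brackets with the components of $q$. Put
\[
K_t=\frac{\kappa}{1+t\,\partial_s\kappa}\,\log|u| .
\]
Since $|Q|=|u||v|$ and $\kappa$ is flat, $K_t$ extends smoothly across $u=0$, and it is flat at $p$. It commutes with all components of $q$ other than $s$, and $\{s+t\kappa,K_t\}=\kappa$. So its flow $\psi_t$ fixes $p$, preserves those components, and satisfies $(s+t\kappa)\circ\psi_t=s$. Composing the chart with $\psi_1^{-1}$ gives an Eliasson chart in which $s$ has become $\hat s$ and the other components of $q$ are unchanged. We repeat this for each branch.

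\step3{Global time functions}
Let $Z\subset\iota(N)$. A \emph{clock} along $Z$ is a family of germs $\widehat T_a$ at $\iota(a)$, for $a\in\iota^{-1}(Z)$, with two properties. It is locally given by a single function as $a$ varies. For each $p\in Z$, the germs $\widehat T_a$ with $\iota(a)=p$ are the time functions of one normal chart at $p$.

A clock along a closed set extends to a neighborhood of that set in $\iota(N)$. Indeed, a section of a sheaf over a closed subset of $N$ extends to a neighborhood, and the second property is open.

Let $Z_r$ be the closed set of points lying on at least $r$ branches. It is empty for $r>n/2$. We construct a clock along $Z_r$ by descending induction on $r$. Suppose that a clock $\widehat T^0$ is given along $Z_{r+1}$, and extend it to an open neighborhood $A$ of $Z_{r+1}$ in $\iota(N)$.

Choose a locally finite family of normal charts, indexed by $j\ge1$, centered on $Z_r\setminus Z_{r+1}$ and disjoint from $Z_{r+1}$. Choose in them bump functions $\gamma_j(y)$ such that near each point of $Z_r\setminus A$ some $\gamma_j$ equals $1$. Put
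\[
\rho_j=\gamma_j\prod_{i<j}(1-\gamma_i),\qquad\rho_0=\prod_i(1-\gamma_i).
\]
These are invariant germs along $Z_r\setminus Z_{r+1}$, and their sum is $1$. The germ $\rho_0$ equals $1$ near $Z_{r+1}$ and vanishes near $Z_r\setminus A$. If $T^j_k$ is the time function of the $k$-th branch in the $j$-th chart, set
\[
T_k^*=\rho_0\widehat T^0_k+\sum_{j\geq1}\rho_jT_k^j .
\]

By Lemma~\ref{lem:inv}, in any normal chart at a point of $Z_r\setminus Z_{r+1}$ we have $T^*_k=T_k+S_k$ with $S_k$ invariant. (Conjugating some of the $z_k$ matches the signs of the $\mu_k$ and does not affect $T_k$.) Lemma~\ref{lem:gauge} gives unique germs $\widehat T_k$ which are the time functions of a normal chart and satisfy
\[
\sum s_k\widehat T_k=\sum s_kT_k^* .
\]
By uniqueness, these germs fit together along $Z_r\setminus Z_{r+1}$ and coincide with $\widehat T^0$ near $Z_{r+1}$. They therefore define a clock along $Z_r$. For $r=1$ we obtain a clock along $\iota(N)$.

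Suppose that $f_1,\dots,f_m$ generate an action of a torus $\T$. These functions commute with $\hat s$ and $\mu$. So the action is tangent to the branches, lifts to $N$, and carries normal charts to normal charts. We may then assume inductively that $\widehat T^0$ is $\T$-invariant near $Z_{r+1}$, and replace $T_k^*$ by its average over $\T$. This average is still of the form $T_k+S_k$, and it is unchanged near $Z_{r+1}$. By uniqueness the resulting clock is $\T$-invariant.

\step4{The new system}
Call a normal chart \emph{timed} if its time functions are those of the clock. In a timed chart write $F=G(Q_1,\dots,Q_r,y)$, using Lemma~\ref{lem:inv}, and define
\begin{equation}\label{eq:def}
F_\eps=G\bigl(\Phi_\eps(z_1),\dots,\Phi_\eps(z_r),y\bigr).
\end{equation}
On open sets disjoint from $\iota(N)$ we use the formula $F_\eps=F$.

We check that any two of these formulas agree near any common point $p$, for small $\eps$. A block with $z_k(p)\ne0$ is unchanged near $p$ when $\eps$ is small. So it suffices to compare two timed charts $(z,y)$ and $(z',y')$ at a point $p\in\iota(N)$. After reordering and conjugating the $z_k'$, they have the same $Q_k$ and $T_k$. By \eqref{eq:RT} they have the same $R_k$. The components of $y'$ are invariant and commute with every $T_k$, so \eqref{eq:br} gives $y'=y'(\mu,y)$. Hence
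\[
G(\mu,s,y)=G'\bigl(\mu,s,y'(\mu,y)\bigr)
\]
identically in $(\mu,s,y)$. Substituting $s_k+\eps\varphi(R_k/\eps)$ for $s_k$ proves the assertion.

Cover $M$ by the interiors of a locally finite family of compact sets, each lying in a timed chart or in $M\setminus\iota(N)$. On the intersection of two of them the formulas agree for small $\eps$, by compactness. Thus $F_\eps(x)$ is defined, and smooth in $(x,\eps)$, for $0<\eps<\eps_0(x)$, where $\eps_0$ is a positive continuous function. If $N$ is compact, only finitely many sets of the first kind are needed, and $\eps_0$ can be taken constant.

The first identity in \eqref{eq:br} remains true with $\Phi_\eps$ in place of $Q$, since it uses only that the substituted functions of $z$ commute. So the components of $F_\eps$ commute.

The function $\Phi_\eps-Q$ is supported in $R\le3\eps$. It is $O(\sqrt\eps)$ in $C^1$ and bounded in $C^2$. Interpolation gives (1). Item (3) follows from \eqref{eq:def} and $\varphi(0)=0$. In the situation of (4), the functions $f_1,\dots,f_m$ commute with the $T_k$. By \eqref{eq:br} the corresponding components of $G$ do not depend on $s$, so the substitution leaves them unchanged.

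\step5{The local model}
Let $\zeta$ be a normal Eliasson chart at $p$, as in Step 2, and write $F=G(Q,y)$ in it. By Lemmas~\ref{lem:inv} and~\ref{lem:gauge} there is an invariant Hamiltonian $K_t(Q,y)$, with flow $\psi_t$, such that $\zeta'=\psi_1^{-1}\circ\zeta$ is timed.

Let $\eta(c,\cdot)$ be the time-one map of the Hamiltonian $K_t(c,\cdot)$ in the variables $y$. The map $\psi_1$ preserves $Q$ and sends $y$ to $\eta(Q,y)$. So in the chart $\zeta'$,
\[
F=G\bigl(Q,\eta(Q,y)\bigr),\qquad F_\eps=G\bigl(\Phi_\eps,\eta(\Phi_\eps,y)\bigr).
\]
Let $\psi^\eps_t$ be the flow of $K_t(\Phi_\eps,y)$. This flow preserves $\Phi_\eps$, and $\psi_1^\eps$ sends $y$ to $\eta(\Phi_\eps,y)$. It fixes the origin, because $K_t$ vanishes for $s=0$ and $\Phi_\eps=O(|z|^2)$. Since $\Phi_\eps\to Q$ in $C^1$, it is defined for small $\eps$ and $0\le t\le1$ on a neighborhood of the origin that does not depend on $\eps$.

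In the chart $\psi_1^\eps\circ\zeta'$ we have $F_\eps=G(\Phi_\eps,y)$, which is (2). By \eqref{eq:orth} and Proposition~\ref{prop:flap}, $F_\eps$ is regular almost everywhere. Hence it is an integrable system. \qed

\section{Sharpness}\label{sec:sharp}

The points of $N$ at which $F$ has corank greater than two lie in a locally finite union of submanifolds of codimension at least two. So every loop in $N$ is homotopic to a loop of corank two points. Such points lie on exactly one branch.

\begin{theorem}\label{thm:obs}
Let $\gamma$ be a loop of corank two points in a focus-focus manifold $N$. Suppose that an integrable system $\widetilde F$, defined near $\gamma$, commutes with the local circle action and agrees with $F$ on $N$. Suppose also that each point of $\gamma$ is a non-degenerate corank two point of $\widetilde F$ of elliptic-elliptic type. Then $w(N)$ vanishes on $\gamma$.
\end{theorem}

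\begin{proof}
Let $\nu=(TN)^\Omega$. The quadratic forms $\mu$ and $s$ on $\nu$ span real line bundles $L_\mu$ and $L_s$, and $w_1(L_s)=w(N)$. Over $\gamma$ consider the plane bundle
\[
\mathcal A_p=\{\lambda\in(\R^n)^*:\lambda\circ\dd_pF=0\}.
\]
Taking the Hessian of $\lambda\circ F$ on $\nu$ gives an isomorphism $\mathcal A\cong L_\mu\oplus L_s$.

The circle acts on $\nu$ without non-zero fixed vectors, so $\dd\widetilde F$ vanishes on $\nu$. Therefore $\dd\widetilde F=\dd F$ along $\gamma$. Taking the Hessian of $\lambda\circ\widetilde F$ now identifies $\mathcal A$ with a bundle $\mathfrak c$ of elliptic-elliptic Cartan subalgebras of the quadratic forms on $\nu$.

The elements of $\mathfrak c$ commute with $\mu$, and a Cartan subalgebra is its own centralizer. So $L_\mu\subset\mathfrak c$. The positive definite elements of $\mathfrak c_p$ form a non-empty open convex cone. It misses the line $L_\mu$, because $\mu$ is indefinite. This cone orients $\mathfrak c/L_\mu$. Hence $w_1(\mathcal A)=w_1(L_\mu)$, and $w_1(L_s)$ vanishes on $\gamma$.
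\end{proof}

By Theorem~\ref{thm:main}(2) and (3), the systems $F_\eps$ satisfy these hypotheses along any such loop when $\eps$ is small. So the conclusion of Theorem~\ref{thm:main} holds for a compact $N$ if and only if $N$ is two-sided. Theorems~\ref{thm:main} and~\ref{thm:obs} together give Theorem~\ref{thm:intro}. We make no claim about modifications that break the local circle symmetry or change $F$ along $N$.

We turn to the second part of Question~\ref{q}.

\begin{theorem}\label{thm:deg}
Let $N$ be a compact focus-focus manifold such that no point of $\iota(N)$ has a hyperbolic block. Then $\iota(N)$ has a neighborhood $U$ with the following property. If an integrable system $\widetilde F$ equals $F$ outside a compact subset of $U$ and has a point with a hyperbolic block in $U$, then it has a degenerate singular point in $U$.

If $n=2$ and $\widetilde F$ commutes with the local circle action, then there are at least two degenerate circle orbits.
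\end{theorem}

\begin{proof}
The compact set $\iota(N)$ has dimension $2n-4$, so its \v Cech cohomology vanishes in degree $2n-2$. Hence $\Omega^{n-1}$ is exact on some neighborhood $U$. We take $U$ so small that $F$ has no hyperbolic block in it.

Suppose that all singular points of $\widetilde F$ in $U$ are non-degenerate. In an Eliasson chart, the points with a hyperbolic block form the union of the symplectic submanifolds $\{x_j=\xi_j=0\}$, one for each hyperbolic block. These fit together to form a non-empty properly immersed symplectic manifold $\Sigma\to U$ of dimension $2n-2$. Its image lies in the support of $\widetilde F-F$, so $\Sigma$ is closed. Then $\int_\Sigma\Omega^{n-1}>0$, which contradicts Stokes' theorem.

For $n=2$ take $U$ to be a union of disjoint invariant balls, and consider one that contains a hyperbolic point. Its center has rank zero for $\widetilde F$. If the center is non-degenerate, its Cartan subalgebra contains $\mu$, and this excludes a hyperbolic block. Away from the center the hyperbolic points form a symplectic surface tangent to $\ham\mu\neq0$, on which $\mu$ therefore has no critical point. The maximum and minimum of $\mu$ on the compact closure of this surface are thus distinct, and are attained off the surface. A non-degenerate limit of hyperbolic points has a hyperbolic block, so both are attained at degenerate points.
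\end{proof}

Thus the two parabolic orbits of the flap block are as few as possible.

\begin{remark}
The convergence in Theorem~\ref{thm:main}(1) cannot be improved to $C^2$. At a corank two point $p\in N$, some $\lambda\circ F$ is critical and has eigenvalues $\pm1\pm\ii$. If $\widetilde F$ is $C^2$-close to $F$ and has corank two at $p$, then $\widetilde\lambda\circ\widetilde F$ is critical at $p$ for some $\widetilde\lambda$ close to $\lambda$. It has eigenvalues close to $\pm1\pm\ii$, so $p$ is not elliptic-elliptic.
\end{remark}

\section{Extensions}\label{sec:ext}

When $N$ is not compact, a flap of constant size need not fit into a prescribed neighborhood. We let the size depend on the fiber. The price is that the new system is compared with the product models point by point, instead of being symplectomorphic to them.

\begin{theorem}
Let $\iota\colon N\to M$ be a two-sided focus-focus manifold such that $F\circ\iota$ is proper, and let $U$ be a neighborhood of $\iota(N)$. There are an integrable system $\widetilde F$, equal to $F$ outside $U$, and a smooth function $e\colon\R^n\to(0,1)$ with the following property. Let $x\in U$ and $\eps=e(\widetilde F(x))$. Then $\widetilde F$ has the same value and rank at $x$ as a local system $F_\eps$, which near $x$ either equals $F$ or is as in Theorem~\ref{thm:main}(2). The point $x$ is non-degenerate for $\widetilde F$ if and only if it is so for $F_\eps$, and then the types agree.
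\end{theorem}

\begin{proof}
Shrink $U$ to a closed neighborhood on which $F$ is proper. Section~\ref{sec:proof} defines $F_\eps(x)$ for $\eps<\eps_0(x)$, and we may take all the timed charts in the interior of $U$. Decrease $\eps_0$ so that Step 5 applies wherever $F_\eps$ differs from $F$, and so that $|F_\eps-F|\le\frac12$. By \eqref{eq:def}, $|\partial_\eps F_\eps(x)|\le C(x)$ for some continuous function $C$.

By properness we can choose $e$ such that
\[
e(c)<\eps_0(x),\qquad C(x)\,|\dd e(c)|<\tfrac12\qquad\text{whenever }x\in U,\ |c-F(x)|\le1 .
\]
For example, take $e(c)=\int_{|c|^2}^\infty\theta$ for a sufficiently small positive function $\theta$. Then $c\mapsto F_{e(c)}(x)$ is a contraction of the closed unit ball about $F(x)$. Let $\widetilde F(x)$ be its fixed point. It is smooth in $x$ and equals $F(x)$ near $\partial U$, so we extend it by $F$.

Differentiate the identity $\widetilde F(x)=F_{e(\widetilde F(x))}(x)$. With the invertible matrix $B=I-\partial_\eps F_\eps\otimes\dd e$ we find, at $x$,
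\[
B\,\dd\widetilde F=\dd F_\eps,\qquad B\,\dd^2\widetilde F=\dd^2F_\eps\ \text{ on }\ker\dd\widetilde F .
\]
The first identity shows that the components of $\widetilde F$ commute and that the ranks agree. The second shows that non-degeneracy and type agree.

At each singular point of a product model, some critical linear combination has non-zero Hessian on the kernel. The same then holds for $\widetilde F$, so the nearby points of the same rank lie in a hypersurface. Hence the singular set of $\widetilde F$ has measure zero.
\end{proof}

\section{Examples}

\subsection{Semitoric systems in any dimension}
Suppose that $f_1,\dots,f_{n-1}$ generate a torus action. Then every focus-focus manifold is two-sided. To see this, let $\mathcal E\subset(\R^n)^*$ be the hyperplane corresponding to these functions, and use the notation of Theorem~\ref{thm:obs}. Elements of $\mathcal A\cap\mathcal E$ have only imaginary eigenvalues, so they lie in $L_\mu$. By dimension, $\mathcal A\cap\mathcal E=L_\mu$. Thus $L_s\cong(\R^n)^*/\mathcal E$ is trivial. Theorem~\ref{thm:main} therefore produces flaps along any compact components of the locus, and changes only $f_n$.

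\subsection{A locus that is not two-sided}
Give $\{|Q|<1\}\times S^1\times\R$, with coordinates $(z,\theta,I)$, the form $\Re(\dd\bar v\wedge\dd u)+\dd I\wedge\dd\theta$. Let $M$ be its quotient by the free symplectic $\Z$-action generated by
\[
(u,v,\theta,I)\mapsto(\bar v,-\bar u,\theta,I+\pi),
\]
which sends $Q$ to $-Q$. For $|c|<1$ the map
\[
g(c,I)=\Bigl(\bigl(2+\Re(e^{\ii I}c)\bigr)e^{2\ii I},\ \Im(e^{\ii I}c)\Bigr)\in\C\times\R
\]
is a local diffeomorphism, and $g(-c,I+\pi)=g(c,I)$. So $F=g(Q,I)$ is an integrable system on the $6$-manifold $M$. Its singular set is the torus $N=\{z=0\}$, which consists of non-degenerate focus-focus points of corank two. The sign of $s$ changes along the loop $0\le I\le\pi$. Hence $w(N)\ne0$, and the conclusion of Theorem~\ref{thm:main} fails for this system.

\subsection{A locus that crosses itself}
Let $F_0\colon M_0\to\C$ be a semitoric system on a compact $4$-manifold with one focus-focus point $p$, scaled so that $|F_0|<\frac12$. Let $M$ be the quotient of $M_0\times M_0\times S^1\times\R$ by $(a,b,\theta,I)\mapsto(b,a,\theta,I+\pi)$. With $g$ as above,
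\[
F=\bigl(F_0(a)+F_0(b),\ g(F_0(a)-F_0(b),I)\bigr)
\]
is an integrable system with non-degenerate singularities on the compact $10$-manifold $M$. Its focus-focus locus is a single two-sided copy of $M_0\times\T^2$, which crosses itself along the torus $a=b=p$. Theorem~\ref{thm:main} applies, and the resulting system has no focus-focus block at any point.

\end{document}
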